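\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Diff}{\mathbf{Diff}}
\newcommand{\Aut}{\mathbf{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}

\begin{document}

\title[On equivalence of differential operators]{On equivalence of linear differential operators in line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Lychagin--Yumaguzhin criterion for equivalence of constant type differential operators in a real line bundle. Conjugation by functions extends to an action of all differential $1$-forms, and the scalar shadow of an operator is its normal form under this action.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns linear differential operators of order $k\geq 3$ in a real line bundle $\xi$ over a manifold $M$ of dimension $n\geq 2$, considered up to automorphisms of $\xi$.

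Invariants of an operator under rescaling of the unknown function go back to Laplace. Kamran and Olver \cite{KO} solved the equivalence problem for ordinary differential operators of order two. Lychagin and Yumaguzhin treated order two on manifolds \cite{LY2}, order three on surfaces \cite{LY3}, and then all $k\geq3$, $n\geq2$ in \cite{LY}.

The main theorem of the last paper \cite[\S6.2]{LY} attaches to a regular operator $A$ of constant type a scalar operator $A_\natural$, called its shadow. Two operators are equivalent exactly when some diffeomorphism matches their shadows and satisfies three further conditions. This is Theorem \ref{main} below.

The original proof goes through the invariant theory of $n$-ary forms, a quantization defined by two connections, a recursive splitting into subsymbols, and a normalization of the connection in $\xi$. The later papers \cite{LY4,LY5} deal with scalar operators, and we know of no other proof.

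The proof given here has three steps.

First, a fibre metric turns operators in $\xi$ into scalar ones. It remains to decide when $B=e^{-u}\circ A\circ e^{u}$.

Second, this conjugation involves $u$ only through the integrals $\int_p^q du$. Integrating an arbitrary $1$-form $\beta$ along geodesics in place of $du$, we get an action $T_\beta$ of the additive group of $1$-forms on operators.

Third, an explicit formula assigns to $A$ a $1$-form $\alpha_A$, which $T_\beta$ shifts by $\beta$. So each orbit contains exactly one operator whose form is zero, and this operator is the shadow. Operators with the same shadow differ by $T_{\alpha_B-\alpha_A}$, and they are conjugate exactly when $\alpha_B-\alpha_A$ is exact.

These steps use the Leibniz rule and the fundamental theorem of calculus. Quantization appears only afterwards, to check that our objects are those of \cite{LY}. No result of that paper is assumed.

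Several ingredients are borrowed. The Wagner connection \cite{Wag} and the quadratic symbol $g$ are taken from \cite{LY}, where they enter the statement of the theorem. Transport along geodesics underlies the symbol calculus of Bokobza-Haggiag \cite{BH} and Widom \cite{Wid}, and the factor $\exp\int\beta$ is, up to an imaginary unit, the phase of the magnetic Weyl calculus \cite{MP}. Reading a connection or a gauge function from the terms of order $k-1$ is also a known device; see \cite{KV,HS}. Our contribution is to identify the shadow as a normal form for the action $T$ and to deduce the theorem from this.

\section{Differential operators}

\subsection{Notation and symbols}

All objects are real and smooth. We write $\Diff_k(\xi)$ and $\Diff_k(M)$ for the operators of order $\leq k$ in $\xi$ and on functions. Automorphisms of $\xi$ act on the former, and diffeomorphisms on the latter, by conjugation. Both actions are denoted by a lower star. On differential forms, $\psi_*=(\psi^{-1})^*$.

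The symbol $\sigma$ of $A\in\Diff_k(M)$ is a symmetric $k$-linear form on $T^*M$. Let $F=f_1\cdots f_{k-1}$, where all the $f_i$ vanish at $p$. The Leibniz rule gives, for every function $f$,
\begin{equation}\label{leibniz}
A(fF)(p)=f(p)\,A(F)(p)+k!\,\sigma_p(df_1,\dots,df_{k-1},df).
\end{equation}

\subsection{Group actions}

Fix a fibre metric in $\xi$. A local section $\varepsilon$ of unit length is unique up to a locally constant sign. Hence, for $A\in\Diff_k(\xi)$, the rule $f\mapsto A(f\varepsilon)/\varepsilon$ defines a scalar operator on all of $M$. This identifies $\Diff_k(\xi)$ with $\Diff_k(M)$, and we use the same letter for both operators. Put
\[
A^u=e^{-u}\circ A\circ e^{u},\qquad u\in C^\infty(M).
\]

\begin{proposition}\label{scalar}
A diffeomorphism $\psi$ is covered by an automorphism of $\xi$ taking $A$ to $B$ if and only if $\psi^*w_1(\xi)=w_1(\xi)$ and $B=(\psi_*A)^u$ for some $u$.
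\end{proposition}

\begin{proof}
The Stiefel--Whitney class $w_1$ is the \v{C}ech class of the signs relating local unit sections, so it determines a line bundle up to isomorphism. Thus $\psi$ has a lift exactly when it preserves $w_1(\xi)$. The lifts are the products of an isometric lift and a positive function $e^{-u}$. The first factor preserves unit sections and so acts as $\psi_*$. The second acts as $A\mapsto A^u$.
\end{proof}

\section{Symbols of constant type}

\subsection{Regular orbits}

Let $V=\mathbb R^n$ and let $\varpi\subset S^kV$ be a $\GL(V)$-orbit. A symbol $\sigma$, or an operator with this symbol, has \emph{constant type} $\varpi$ if linear isomorphisms $T_pM\to V$ take $\sigma_p$ into $\varpi$ for all $p$. We assume only that the isotropy algebra is zero:
\begin{equation}\label{iso}
X\in\gl(V),\quad H\in\varpi,\quad X\cdot H=0\quad\Longrightarrow\quad X=0.
\end{equation}

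\begin{remark}
The regular orbits of \cite{LY} satisfy \eqref{iso}. For a regular form $H$ in the sense of \cite[\S3.4]{LY}, the values on $H$ of some $n$ differential invariants are coordinates on an open subset of $V^*$. As observed there, a linear vector field preserving $H$ annihilates these coordinates and so is zero.

One may instead call $\varpi$ regular if it is cut out by $\operatorname{codim}\varpi$ independent invariants \cite[\S4.1]{LY}. Then no nearby orbit has larger dimension. But the forms satisfying \eqref{iso} are dense, being a Zariski open set that contains $x_1^k+\dots+x_n^k$. So $\dim\varpi=n^2$, which is \eqref{iso}.
\end{remark}

\subsection{Wagner connection}

\begin{proposition}\label{wagner}
A symbol $\sigma$ of constant type $\varpi$ is parallel for exactly one linear connection on $M$.
\end{proposition}

\begin{proof}
In a chart we must solve the linear equations $\partial_i\sigma+\Gamma_i\cdot\sigma=0$ for $\Gamma_i\in\gl(V)$. A smooth map with values in an orbit of a Lie group is tangent to that orbit \cite[\S5]{KMS}. Hence $\partial_i\sigma\in\gl(V)\cdot\sigma$, and a solution exists. It is unique by \eqref{iso} and smooth by Cramer's rule. By uniqueness the local connections agree on overlaps.
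\end{proof}

This is the \emph{Wagner connection}; compare \cite{LY4}, where this linear system is solved for $n=2$, $k=4$. Let $\exp$ be its exponential map and $\theta$ the $1$-form obtained as the trace of its torsion. Put
\[
g(\zeta,\eta)=\sigma(\theta,\dots,\theta,\zeta,\eta),\qquad \zeta,\eta\in T_p^*M.
\]
We call an operator of constant type $\varpi$ \emph{regular} if $g$ is nondegenerate everywhere. The regular operators of \cite[\S5.8]{LY} satisfy this condition and also carry an invariant coframe, which the equivalence theorem does not need.

\section{Differential operators in line bundles}

\subsection{The action of $1$-forms}

Fix a symbol $\sigma$ of constant type. For $\beta\in\Omega^1(M)$ and $q$ near $p$, let $\varphi_p^\beta(q)$ be the integral of $\beta$ along the geodesic $\exp_p(t\exp_p^{-1}q)$, $0\leq t\leq1$. It is linear in $\beta$ and smooth in $(p,q)$ near the diagonal, and
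\[
\varphi_p^\beta(p)=0,\qquad d_p\varphi_p^\beta=\beta_p,\qquad \varphi_p^{du}=u-u(p).
\]
For a scalar operator $C$ define
\begin{equation}\label{twist}
(T_\beta C)(f)(p)=C\big(e^{\varphi_p^\beta}f\big)(p).
\end{equation}
By the Leibniz rule, $T_\beta C$ is a differential operator with smooth coefficients and the same principal symbol as $C$. Directly from \eqref{twist},
\begin{equation}\label{action}
T_\beta T_{\beta'}=T_{\beta+\beta'},\qquad T_{du}C=C^u.
\end{equation}
Thus $\Omega^1(M)$ acts on the operators with symbol $\sigma$, and the exact forms act by conjugation.

\subsection{Potential and shadow}

Let $A$ be regular with symbol $\sigma$. For $\zeta\in T_p^*M$, the function $\ell_\zeta=\zeta\circ\exp_p^{-1}$ vanishes at $p$ and has differential $\zeta$ there. Since $g$ is nondegenerate, the equations
\begin{equation}\label{potential}
k!\,g(\zeta,\alpha_A)=A\big(\ell_{\theta_p}^{\,k-2}\,\ell_\zeta\big)(p),\qquad p\in M,\ \zeta\in T_p^*M,
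\end{equation}
define a smooth $1$-form $\alpha_A$, the \emph{potential} of $A$. Formula \eqref{leibniz}, with $F=\ell_{\theta_p}^{k-2}\ell_\zeta$ and $f=e^{\varphi_p^\beta}$, reads
\begin{equation}\label{shift}
\alpha_{T_\beta A}=\alpha_A+\beta.
\end{equation}
So the orbit of $A$ contains exactly one operator with zero potential. We call it the \emph{shadow}:
\[
A_\natural=T_{-\alpha_A}A.
\]
These constructions involve no choices once the scalar operator $A$ is given. Hence, for every diffeomorphism $\psi$,
\begin{equation}\label{natural}
\alpha_{\psi_*A}=\psi_*\alpha_A,\qquad (\psi_*A)_\natural=\psi_*(A_\natural).
\end{equation}

\begin{proposition}\label{gauge}
For regular operators $A$ and $B$, we have $B=A^u$ if and only if $B_\natural=A_\natural$ and $\alpha_B-\alpha_A=du$.
\end{proposition}

\begin{proof}
Either condition implies that $A$ and $B$ have the same symbol, so the same action $T$ applies to both. If $B=A^u=T_{du}A$, then $A$ and $B$ lie in one orbit and have the same shadow, and \eqref{shift} gives $\alpha_B-\alpha_A=du$. Conversely,
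\[
B=T_{\alpha_B}B_\natural=T_{\alpha_B}A_\natural=T_{\alpha_B-\alpha_A}A=T_{du}A=A^u.\qedhere
\]
\end{proof}

\subsection{Comparison with quantization}

We recall the definitions of \cite[\S\S2.6, 5.3, 6.2]{LY}. Every connection in $\xi$ is given by $\nabla^\beta\varepsilon=\beta\otimes\varepsilon$ for a unique $\beta\in\Omega^1(M)$, and its curvature form is $d\beta$. Regard symmetric forms as fibrewise polynomial functions on $TM$, and let
\[
Z=\sum w_i\partial_{x_i}-\sum\Gamma_{ij}^l\,w_iw_j\,\partial_{w_l}
\]
be the geodesic spray of the Wagner connection. The quantization of a sum $\rho=\rho_0+\dots+\rho_k$ of symmetric $j$-vector fields is
\[
Q_\beta(\rho)f=\sum_j\frac1{j!}\big\langle\rho_j,(Z+\beta)^jf\big\rangle .
\]
Here $\rho_j$ is paired with a polynomial by acting on it as a constant coefficient operator $\rho_j(\partial)$.

If $A=Q_\beta(\rho)$, then $\rho$ is the total symbol of $A$ for the connection $\nabla^\beta$. In \cite{LY}, the connection $\nabla^A$ is the one for which $\rho_{k-1}(\theta,\dots,\theta,\cdot\,)=0$, and the shadow is $Q_0(\rho)$ for the corresponding $\rho$.

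\begin{proposition}\label{compare}
The connection $\nabla^A$ is $\nabla^{\alpha_A}$, and the shadow of \cite{LY} is $A_\natural$.
\end{proposition}

\begin{proof}
Along the geodesic $\gamma(t)=\exp_p(tw)$, the operator $Z+\beta$ becomes
\[
\frac{d}{dt}+\beta(\dot\gamma)=e^{-\varphi}\circ\frac{d}{dt}\circ e^{\varphi},\qquad \varphi(t)=\varphi_p^\beta(\gamma(t)).
\]
So $\frac1{j!}(Z+\beta)^jf$, restricted to $T_pM$, is the $j$-th Taylor term of $(e^{\varphi_p^\beta}f)\circ\exp_p$. This means that
\[
Q_\beta=T_\beta\circ Q_0,\qquad Q_0(\rho)(f)(p)=\rho_p(\partial)(f\circ\exp_p)(0).
\]
Thus $A=Q_\beta(\rho)$ says that $\rho_p$ lists the coefficients of $T_{-\beta}A$ at $p$ in normal coordinates centred at $p$. In particular, $\rho$ exists and is unique. By \eqref{potential} and \eqref{shift},
\[
(k-1)!\,\rho_{k-1}(\theta,\dots,\theta,\zeta)=(T_{-\beta}A)\big(\ell_{\theta_p}^{k-2}\ell_\zeta\big)(p)=k!\,g(\zeta,\alpha_A-\beta).
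\]
This vanishes for all $\zeta$ exactly when $\beta=\alpha_A$, and then $Q_0(\rho)=T_{-\alpha_A}A=A_\natural$.
\end{proof}

\section{Equivalence of differential operators}

Let $\kappa_A=d\alpha_A$ be the curvature form of $\nabla^A$. Suppose that $\psi$ has a lift $\Psi\in\Aut(\xi)$ and that $\psi^*\kappa_B=\kappa_A$. The obstruction $\vartheta_{A,B}$ of \cite{LY} is the de Rham class of the $1$-form $\nabla^{\Psi_*A}-\nabla^B$. Since $\Psi_*A=(\psi_*A)^u$ for some $u$, this form is $\psi_*\alpha_A+du-\alpha_B$. Therefore
\[
\vartheta_{A,B}=[\psi_*\alpha_A-\alpha_B]\in H^1(M,\mathbb R).
\]
The class depends on $\psi$ but not on the lift. We can now state and prove the theorem of Lychagin and Yumaguzhin.

\begin{theorem}\label{main}
Let $A,B\in\Diff_k(\xi)$ be regular operators of constant type $\varpi$. They are $\Aut(\xi)$-equivalent if and only if there is a diffeomorphism $\psi$ of $M$ with $\psi_*(A_\natural)=B_\natural$ such that
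\begin{enumerate}
\item $\psi^*w_1(\xi)=w_1(\xi)$;
\item $\psi^*\kappa_B=\kappa_A$;
\item $\vartheta_{A,B}=0$.
\end{enumerate}
These $\psi$ are precisely the diffeomorphisms covered by automorphisms taking $A$ to $B$.
\end{theorem}

\begin{proof}
By Proposition \ref{scalar}, $\psi$ is covered by such an automorphism if and only if condition (1) holds and $B=(\psi_*A)^u$ for some $u$. By Proposition \ref{gauge} and \eqref{natural}, such a $u$ exists if and only if $\psi_*(A_\natural)=B_\natural$ and $\psi_*\alpha_A-\alpha_B$ is exact. Condition (2) says that this form is closed, and condition (3) says that its class is zero.
\end{proof}

\begin{remark}
With another choice of potential, the assumption on $g$ can be dropped. By \eqref{iso}, the isotropy group of $H\in\varpi$ is a discrete algebraic group, hence finite. Fix an inner product that it preserves, and carry it to each $T_pM$ by an isomorphism taking $H$ to $\sigma_p$. This gives a Riemannian metric depending naturally on $\sigma$.

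In \eqref{potential}, replace the test function by $P_\zeta\circ\exp_p^{-1}$, where $P_\zeta(w)=\langle\zeta\rfloor\sigma,w^{\otimes(k-1)}\rangle$, and replace $g(\zeta,\eta)$ by $\langle\zeta\rfloor\sigma,\eta\rfloor\sigma\rangle$. The latter form is positive definite, because $\zeta\rfloor\sigma=0$ would put every $v\otimes\zeta$ in the isotropy algebra.

Formulas \eqref{shift} and \eqref{natural} remain true. So Theorem \ref{main} holds, with the new potential and shadow, for all operators of type $\varpi$. This includes operators with constant coefficients, for which $g=0$.
\end{remark}

\section{Differential invariants}

This section is not needed for Theorem \ref{main}. It derives the generators of the field of invariants given in \cite[\S5.8]{LY}, using the principle of $n$ invariants \cite{ALV}.

A \emph{rational invariant} is a rational function of a finite jet of an operator of type $\varpi$ that is unchanged by local automorphisms of $\xi$. Since $\varpi$ is an image of $\GL(V)$, the jets at a point form a Zariski irreducible set, and the invariants form a field.

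Let $X_1,\dots,X_n$ be a frame depending naturally and rationally on a finite jet of $\sigma$, such as the frame of \cite[\S5.6]{LY}. Write $A=Q_\alpha(\rho)$ with $\alpha=\alpha_A$. The components of $\rho$ and $\kappa_A$ in this frame are rational invariants.

\begin{theorem}
These components and their iterated derivatives along the $X_i$ generate the field of rational invariants.
\end{theorem}

\begin{proof}
Let $\mathcal K$ be the field they generate, and let $x_1,\dots,x_n$ be the components of $\rho_1$. For a vector field $v$, the operator $Q_\alpha(v)$ has order at most $1\leq k-2$. Adding it to $A$ changes neither $\sigma$ nor $\alpha$, by \eqref{potential}, and adds $v$ to $\rho_1$. Hence $\det(X_ix_j)\neq0$ for generic jets, and the $x_j$ are then local coordinates. Since $X_ix_j\in\mathcal K$, the field $\mathcal K$ is stable under the $\partial/\partial x_j$. It therefore contains the Taylor coefficients of $\rho$ and $d\alpha$ in these coordinates at the given point $p$.

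Conjugate $A$ so that $\sum(x_j-x_j(p))\alpha_j=0$ near $p$. This changes neither $\rho$ nor $d\alpha$. The Poincar\'e homotopy formula now expresses $\alpha$ through $d\alpha$, so the Taylor coefficients of $\alpha$ lie in $\mathcal K$. So do those of the $\Gamma_i$, by Cramer's rule, and hence those of $A=Q_\alpha(\rho)$.

Thus a generic jet $z$ is equivalent, up to any prescribed order, to a jet $N(z)$ whose coordinates lie in $\mathcal K$. A rational invariant $I$ defined at $z$ is also defined at $N(z)$ and has the same value there. Hence $I=I\circ N\in\mathcal K$.
\end{proof}

\end{document}
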